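\documentclass[reqno,12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\Sh}{\mathscr{S}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title[The Kohnen--Zagier Formula for the Eta Multiplier]{A Short Proof of the Kohnen--Zagier Formula for the Eta Multiplier}
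\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams recently proved a Kohnen--Zagier formula for eigenforms of half-integral weight on $\SL_2(\Z)$ whose multiplier is a power of the eta multiplier. The proof depends on an identity between Kloosterman sums and quadratic Weyl sums, which is the subject of a second paper. We prove the same formula without any such identity. We integrate a Poincar\'e series against a theta kernel and compute the Fourier coefficients of the integral only up to an error $O(e^{-\varepsilon y^2})$. Because the integral is holomorphic, this determines them exactly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Waldspurger \cite{Wal}, the central $L$-values of the quadratic twists of a newform are proportional to squares of coefficients of a form of half-integral weight. Kohnen and Zagier \cite{KZ} found the constant of proportionality for newforms of level $1$, and Kohnen \cite{Koh} found it for odd square-free level. Their forms of half-integral weight have the theta multiplier. Williams \cite{WilA} has recently obtained the analogous formula for the eta multiplier, and our purpose is to give a simpler proof of it.

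Write $e(x)=e^{2\pi ix}$ and $\Gamma(1)=\SL_2(\Z)$, and let $\nu_\eta$ be the multiplier of Dedekind's function $\eta$. Let $\lambda\geq2$ and $1\leq r\leq 23$ be integers with $(r,6)=1$. A cusp form $F\in S_{\lambda+1/2}(\Gamma(1),\nu_\eta^r)$ has an expansion
\begin{equation}\label{eq:F}
F(\tau)=\sum_{\substack{m\geq1\\ m\equiv r\ (24)}}a(m)\,e\left(\frac{m\tau}{24}\right),
\end{equation}
and we set $a(m)=0$ for all other $m$. For a prime $p\geq5$, the Hecke operator $T_{p^2}$ replaces $a(m)$ by
\begin{equation}\label{eq:hecke}
a(p^2m)+\leg{12(-1)^\lambda m}{p}p^{\lambda-1}a(m)+p^{2\lambda-1}a(m/p^2).
\end{equation}
Put $\delta_2(r)=-\leg{8}{r}$ and $\delta_3(r)=-\leg{12}{r}$. Yang \cite{Yang} matched the eigenforms of these operators with the newforms in $S_{2\lambda}^{\mathrm{new}}(\Gamma_0(6),\delta_2(r),\delta_3(r))$, the part of the newspace with Atkin--Lehner signs $\delta_2(r)$ and $\delta_3(r)$.

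\begin{definition}
A non-zero $F$ as in \eqref{eq:F} \emph{corresponds} to a normalized newform $f(z)=\sum b(n)e(nz)$ if $F|T_{p^2}=\leg{12}{p}b(p)F$ for every prime $p\geq5$.
\end{definition}

As in \cite{WilA}, the Petersson product in weight $w$ on $\Gamma\leq\Gamma(1)$ is
\[
\langle\Phi_1,\Phi_2\rangle=\frac1{[\Gamma(1):\Gamma]}\int_{\Gamma\backslash\HH}\Phi_1\overline{\Phi_2}\,y^{w}\,d\mu,\qquad d\mu=\frac{dx\,dy}{y^2}.
\]

\begin{theorem}[{Williams \cite[Thm.~1.1]{WilA}}]\label{thm:main}
Let $\lambda\geq2$ and $1\leq r\leq23$ be integers with $(r,6)=1$. Suppose that $F\in S_{\lambda+1/2}(\Gamma(1),\nu_\eta^r)$, with coefficients $a(m)$, corresponds to the newform $f\in S_{2\lambda}^{\mathrm{new}}(\Gamma_0(6),\delta_2(r),\delta_3(r))$. If $D$ is a fundamental discriminant with $(-1)^\lambda D=|D|\equiv r\pmod{24}$, then
\[
\frac{|a(|D|)|^2}{\langle F,F\rangle}=\frac{\Gamma(\lambda)|D|^{\lambda-1/2}}{\sqrt6\,(24\pi)^\lambda}\,\frac{L\left(f\otimes\leg{D}{\cdot},\lambda\right)}{\langle f,f\rangle}.
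\]
\end{theorem}

From now on $\lambda$, $r$ and $D$ are as in the theorem, and
\[
t=|D|,\qquad \chi=\leg{D}{\cdot}.
\]
We allow $D=1$, in which case $\chi$ is identically $1$.

We deduce Theorem~\ref{thm:main} from a formula for the Shimura lift of a Poincar\'e series. For $F$ as in \eqref{eq:F} define
\begin{equation}\label{eq:Sh}
\Sh_t(F)(z)=\sum_{n\geq1}\leg{12}{n}a(tn^2)H(nz),\qquad H(z)=\sum_{d\geq1}\chi(d)d^{\lambda-1}e(dz).
\end{equation}
This is the lift of Ahlgren, Andersen and Dicks \cite{AAD}. We treat it only as a convergent Fourier series and do not assume that it is modular. Let $P_m$ be the Poincar\'e series \eqref{eq:P}. Let $\QQ$ be the lattice of integral binary quadratic forms $Q=[a,b,c]$ with $6\mid a$, and write $Q(z)=az^2+bz+c$. Let $\psi(Q)$ be $\leg{12}{b}$ times the genus character attached to $D$, as in \eqref{eq:psi}. Following \cite{WilA}, which adapts series of Zagier \cite{Zag} and Kohnen \cite{Koh}, put
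\begin{equation}\label{eq:g}
g_m(z)=\sum_{\substack{Q\in\QQ\\ \disc Q=tm}}\psi(Q)Q(z)^{-\lambda}.
\end{equation}

\begin{theorem}\label{thm:lift}
For every positive $m\equiv r\pmod{24}$ we have $g_m=2\rho\,\Sh_t(P_m)$, where
\[
\rho=\leg{12}{t}\frac{(-2\pi i)^\lambda}{t^\lambda\,\Gamma(\lambda)}\sum_{c\bmod t}\chi(c)e(c/t)\neq0.
\]
\end{theorem}

Theorem~\ref{thm:main} follows on taking $m=t$ and pairing both sides with $f$. The constant $\rho$ cancels.

\subsection{Relation to Earlier Work}
Theorem~\ref{thm:lift} is a coefficient-wise form of the kernel identity \cite[Thm.~1.2]{WilA}. Williams proves that identity by the method of \cite{Koh}, which is also the method of \cite{GKZ} for Jacobi forms. Both sides are expanded in Bessel functions, and the Kloosterman sums on one side are matched with Weyl sums on the other. This matching is the main result of the separate paper \cite{WilB}. Formulas for other levels and Atkin--Lehner signs are given by Baruch and Mao \cite{BM} and by Chambers \cite{Cha}. Schwagenscheidt \cite{Sch} derives an averaged formula from a kernel function for the twisted central value, and $g_t$ plays that role here.

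We use theta lifts, which are another established route to such formulas \cite{KS,KT}. Our kernel is that of Shintani \cite{Shin} and Niwa \cite{Niwa}, weighted by $\psi$. Kernels weighted by genus characters, and the self-duality behind Lemma~\ref{lem:selfdual}, are known from \cite{Sko,BO,AE}, and a kernel for the eta multiplier was constructed in \cite{AAD}. It is also well known that Poincar\'e series lift to sums like \eqref{eq:g}; see for example \cite{Oda}.

The long step on this route is normally the Fourier expansion of the lift. It is found by rewriting the kernel as a Poincar\'e series, using a partial Fourier transform, and then unfolding \cite{Niwa,Cip,Bor,BO}. We avoid this step. The $k$th Fourier coefficient of a holomorphic function at height $y$ is a constant times $e^{-2\pi ky}$, so errors of size $e^{-\varepsilon y^2}$ may be ignored. Within such an error we can discard every form $[a,b,c]$ with $a\neq0$ and replace the fundamental domain by a strip. What remains is a gamma integral. Estimates for theta kernels at a cusp are standard (see for instance \cite[\S5]{CF}), but we do not know of an earlier proof of a Kohnen--Zagier formula which uses them in this way.

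As a result we need no Kloosterman sums, Bessel functions or cycle integrals, no explicit formula for $\nu_\eta$, and no sign of a Gauss sum. Nothing from \cite{WilA,WilB,AAD} is assumed. Apart from textbook facts, the only input is Yang's theorem, which is also an input in \cite{WilA}. We use it only to obtain a basis of eigenforms with multiplicity one.

\subsection{Outline of the Paper}
Section~\ref{sec:background} contains the facts we need about eigenforms and about $\psi$. In Section~\ref{sec:kernel} we show that the theta kernel is modular and that it lifts $P_m$ to a multiple of $g_m$. We prove Theorem~\ref{thm:lift} in Section~\ref{sec:fourier} and Theorem~\ref{thm:main} in Section~\ref{sec:central}.

\section{Background on Eigenforms and Quadratic Forms}\label{sec:background}

We write $\tau=u+iv$ and $z=x+iy$. Let $\mathfrak S=\{\tau\in\HH:|u|\leq1/2\}$, and let $\mathfrak F=\{\tau\in\mathfrak S:|\tau|\geq1\}$ be the standard fundamental domain. Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\Gamma_\infty=\langle T,-I\rangle$.

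Since $D$ is odd and fundamental, $t$ is square-free, $t\equiv(-1)^\lambda\pmod4$, and $\chi=\leg{\cdot}{t}$ is primitive modulo $t$. As $t\equiv r\pmod{24}$, it follows that
\begin{equation}\label{eq:signs}
\lambda_0:=\lambda+\tfrac{1-r}2\in2\Z,\qquad \chi(-1)=(-1)^\lambda,\qquad \delta_p(r)=-\chi(p)\quad(p=2,3).
\end{equation}

\subsection{Eigenforms and Poincar\'e Series}
We recall from \cite{AL} that a newform $f=\sum b(n)e(nz)$ in $S_{2\lambda}^{\mathrm{new}}(\Gamma_0(6),\delta_2(r),\delta_3(r))$ has real coefficients, with $b(p)=-\delta_p(r)p^{\lambda-1}$ for $p=2,3$. By \eqref{eq:signs} its Euler product is
\begin{equation}\label{eq:euler}
L(f,s)=\prod_{p=2,3}\bigl(1-\chi(p)p^{\lambda-1-s}\bigr)^{-1}\prod_{p\geq5}\bigl(1-b(p)p^{-s}+p^{2\lambda-1-2s}\bigr)^{-1}.
\end{equation}
Distinct newforms are orthogonal, and their eigenvalues differ at some $p\geq5$.

\begin{theorem*}[{Yang \cite[Thm.~1]{Yang}}]
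Suppose that $S_{\lambda+1/2}(\Gamma(1),\nu_\eta^r)=\eta^rM_{\lambda_0}(\Gamma(1))$ is non-zero, and let $f_1,\dots,f_J$ be the newforms in $S_{2\lambda}^{\mathrm{new}}(\Gamma_0(6),\delta_2(r),\delta_3(r))$. Then the first space has a basis $F_1,\dots,F_J$ in which $F_j$ corresponds to $f_j$.
\end{theorem*}

Yang states this as an isomorphism of Hecke modules, after the substitution $\tau\mapsto24\tau$. Since the systems of eigenvalues are distinct, every form corresponding to $f_j$ is a multiple of $F_j$. Since the $T_{p^2}$ are self-adjoint, the $F_j$ are orthogonal.

The next lemma is Shimura's formal computation \cite[\S1]{Shim}.

\begin{lemma}\label{lem:eigen}
If $F$ corresponds to a newform $f\in S_{2\lambda}^{\mathrm{new}}(\Gamma_0(6),\delta_2(r),\delta_3(r))$, then $\Sh_t(F)=a(t)f$.
\end{lemma}

\begin{proof}
Put $A(n)=\leg{12}{n}a(tn^2)$, and $A(n)=0$ for $n\notin\Z$. As $t$ is square-free, \eqref{eq:hecke} with $m=tn^2$ gives, for $p\geq5$,
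\[
b(p)A(n)=A(pn)+\leg{n^2}{p}\chi(p)p^{\lambda-1}A(n)+p^{2\lambda-1}A(n/p).
\]
For $p\nmid n$ we obtain
\[
\sum_{j\geq0}A(np^j)p^{-js}=A(n)\,\frac{1-\chi(p)p^{\lambda-1-s}}{1-b(p)p^{-s}+p^{2\lambda-1-2s}}.
\]
Also $A(n)=0$ unless $(n,6)=1$. Comparing with \eqref{eq:euler} gives
\[
L(s-\lambda+1,\chi)\sum_{n\geq1}A(n)n^{-s}=a(t)L(f,s),
\]
and the left side is the Dirichlet series of $\Sh_t(F)$.
\end{proof}

For positive $m\equiv r\pmod{24}$, the Poincar\'e series
\begin{equation}\label{eq:P}
P_m(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma(1)}\nu_\eta(\gamma)^{-r}\,e\left(\frac{m\tau}{24}\right)\Big|_{\lambda+1/2}\gamma
\end{equation}
is well defined because $\lambda_0$ is even. The weight exceeds $2$, so the series converges absolutely to an element of $S_{\lambda+1/2}(\Gamma(1),\nu_\eta^r)$ \cite[Ch.~5]{Ran}. Suppose that $\Phi$ is continuous, transforms like $P_m$, and has $v^{\lambda/2+1/4}|\Phi|$ bounded. Then unfolding gives
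\begin{equation}\label{eq:unfold}
\langle P_m,\Phi\rangle=\int_{\mathfrak S}e\left(\frac{m\tau}{24}\right)\overline{\Phi(\tau)}\,v^{\lambda-3/2}\,du\,dv,
\end{equation}
where the integral converges absolutely since $\lambda>3/2$. In particular, for $F$ as in \eqref{eq:F},
\begin{equation}\label{eq:petersson}
\langle P_m,F\rangle=\Gamma(\lambda-\tfrac12)\left(\frac6{\pi m}\right)^{\lambda-1/2}\overline{a(m)}.
\end{equation}

\subsection{Quadratic Forms and the Genus Character}
Let $p\mid t$. If $p\mid\disc Q$, then $Q\equiv s\ell^2\pmod p$ for some $s\in\F_p$ and some non-zero linear form $\ell$ over $\F_p$, and we put $\omega_p(Q)=\leg{s}{p}$. Otherwise we put $\omega_p(Q)=0$. For $Q=[a,b,c]\in\QQ$ define
\begin{equation}\label{eq:psi}
\psi(Q)=\leg{12}{b}\prod_{p\mid t}\omega_p(Q).
\end{equation}
The product over $p$ is the usual genus character. If $\psi(Q)\neq0$, then $\disc Q$ is divisible by $t$ and is $1$ modulo $24$. Hence
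\begin{equation}\label{eq:support}
\psi(Q)\neq0\quad\Longrightarrow\quad\disc Q=tm\ \text{ with }m\in\Z,\ m\equiv r\ (24).
\end{equation}
The definition also gives $\psi(-Q)=(-1)^\lambda\psi(Q)$, and
\begin{equation}\label{eq:a0}
\psi([0,tn,c])=\leg{12}{tn}\chi(c),\qquad \psi([0,b,c])=0\quad\text{if }t\nmid b.
\end{equation}

A matrix $\gamma$ acts on forms by linear substitution, written $Q\circ\gamma$. Let $\Gamma^+\subset\SL_2(\R)$ be generated by $\Gamma_0(6)$ and the Atkin--Lehner matrices
\[
W_2=\frac1{\sqrt2}\begin{pmatrix}2&-1\\6&-2\end{pmatrix},\qquad W_3=\frac1{\sqrt3}\begin{pmatrix}3&1\\6&3\end{pmatrix}.
\]
The group $\Gamma^+/\Gamma_0(6)\cong(\Z/2\Z)^2$ permutes the four cusps of $\Gamma_0(6)$ simply transitively. Thus $\Gamma^+$ is transitive on $\PP^1(\Q)$, and the stabilizer of $\infty$ is $\Gamma_\infty$. Let $\delta$ be the character of $\Gamma^+/\Gamma_0(6)$ with $\delta(W_p)=\delta_p(r)$.

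\begin{lemma}\label{lem:AL}
The group $\Gamma^+$ preserves $\QQ$, and $\psi(Q\circ\gamma)=\delta(\gamma)\psi(Q)$ for $\gamma\in\Gamma^+$.
\end{lemma}

\begin{proof}
A substitution which is invertible modulo $p$ does not change $\omega_p$. The group $\Gamma_0(6)$ preserves $\QQ$ and the class of $b$ modulo $12$, so it preserves $\psi$. Next,
\begin{align*}
[a,b,c]\circ W_2&=[2a+6b+18c,\ -2a-5b-12c,\ a/2+b+2c],\\
[a,b,c]\circ W_3&=[3a+6b+12c,\ 2a+5b+12c,\ a/3+b+3c].
\end{align*}
So for $d=2,3$ the matrix $W_d$ preserves $\QQ$ and changes the sign of $\leg{12}{b}$. It multiplies $\omega_p$ by $\leg{d}{p}$, because $d\,(Q\circ W_d)=Q\circ(\sqrt d\,W_d)$. Hence it multiplies $\psi$ by $-\chi(d)=\delta_d(r)$.
\end{proof}

For real forms $Q=[a,b,c]$ and $Q'=[a',b',c']$ put
\[
B(Q,Q')=\frac{bb'-2ac'-2a'c}{12t}.
\]
The lattice dual to $\QQ$ under $B$ is $\QQ^*=\{[a,b,c]:6t\mid a,\ 12t\mid b,\ t\mid c\}$, and $\psi$ is a function on $\QQ/\QQ^*$.

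\begin{lemma}\label{lem:selfdual}
There is a constant $C$ such that, for all $Q'\in\QQ$,
\[
\sum_{Q\in\QQ/\QQ^*}\psi(Q)\,e(B(Q,Q'))=C\,\psi(Q').
\]
\end{lemma}

\begin{proof}
The residues of $b$ modulo $12$ and of $Q$ modulo each $p\mid t$ identify $\QQ/\QQ^*$ with $\Z/12\Z\times\prod_{p\mid t}\F_p^3$. Write $\frac1{12t}=\frac{j}{12}+\sum_{p\mid t}\frac{j_p}p$ with integers $j,j_p$; then $(j,12)=1$ and $p\nmid j_p$. The sum factors accordingly. The factor at $12$ is the Gauss sum $\sum_{b\bmod12}\leg{12}{b}e(jbb'/12)$, which is a constant times $\leg{12}{b'}$.

In the factor at $p$ only the forms $Q=s(\alpha X+\beta Y)^2$ contribute, where $s\in\F_p^\times$ and $(\alpha,\beta)$ runs over representatives of $\PP^1(\F_p)$. For these, $bb'-2ac'-2a'c=-2sQ'(\beta,-\alpha)$. The sum over $s$ is a Gauss sum, so the factor is a constant times
\[
\sum_{(\alpha:\beta)\in\PP^1(\F_p)}\leg{Q'(\beta,-\alpha)}{p}.
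\]
This equals $p\,\omega_p(Q')$. Indeed, if $Q'\equiv s'\ell^2$, then $p$ of the terms are $\leg{s'}{p}$ and the remaining one is $0$. If $p\nmid\disc Q'$, then the sum vanishes because the smooth conic $Z^2=Q'(X,Y)$ has exactly $p+1$ points over $\F_p$.
\end{proof}

\section{The Theta Kernel}\label{sec:kernel}

\subsection{Modularity}
For $z\in\HH$, we have the positive definite quadratic function of $Q=[a,b,c]$
\begin{equation}\label{eq:M}
M_z(Q):=\frac{2|Q(z)|^2}{y^2}-\disc Q=2a^2y^2+(2ax+b)^2+\frac{2(ax^2+bx+c)^2}{y^2}.
\end{equation}
Define
\begin{gather*}
\phi_Q(\tau,z)=v^{1/2}\left(\frac{Q(z)}{y^2}\right)^{\lambda}e\left(\frac{u\disc Q+ivM_z(Q)}{24t}\right),\\
\Theta(\tau,z)=\sum_{Q\in\QQ}\psi(Q)\phi_Q(\tau,z).
\end{gather*}
For fixed $z$ we use the following linear coordinates on the space of real forms:
\[
w=\frac{Q(z)}{y\sqrt{12t}}\in\C,\qquad \xi=\frac{a|z|^2+bx+c}{y\sqrt{12t}}\in\R.
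\]
They satisfy $|w|^2-\xi^2=\disc Q/(12t)=B(Q,Q)$ and $|w|^2+\xi^2=M_z(Q)/(12t)$. In particular
\begin{equation}\label{eq:bound}
|\phi_Q(\tau,z)|\leq v^{1/2}y^{-\lambda}M_z(Q)^{\lambda/2}\exp\left(-\frac{\pi vM_z(Q)}{12t}\right).
\end{equation}
So $\Theta$ converges absolutely and locally uniformly. The term $Q=0$ vanishes, so $\Theta$ decays exponentially as $v\to\infty$, locally uniformly in $z$.

\begin{proposition}\label{prop:modular}
As a function of $\tau$, the kernel $\Theta$ transforms under $\Gamma(1)$ with weight $\lambda+1/2$ and multiplier $\nu_\eta^r$.
\end{proposition}

\begin{proof}
Fix $z$. In this proof a constant means a number independent of $\tau$ and $Q$. Up to a constant factor,
\[
\phi_Q(\tau,z)=v^{1/2}\cdot w^\lambda e^{\pi i\tau|w|^2}\cdot e^{-\pi i\bar\tau\xi^2}.
\]
Put $\tau'=-1/\tau$, and take Fourier transforms with respect to $B=\operatorname{Re}(w\overline{w'})-\xi\xi'$. The Gaussians $e^{-\pi i\bar\tau\xi^2}$ and $e^{\pi i\tau|w|^2}$ have transforms
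\[
(i\bar\tau)^{-1/2}e^{-\pi i\overline{\tau'}\xi^2}\qquad\text{and}\qquad(-i\tau)^{-1}e^{\pi i\tau'|w|^2}.
\]
Differentiating the second formula $\lambda$ times in $\bar w$ shows that $w^\lambda e^{\pi i\tau|w|^2}$ has transform $(-i\tau)^{-1}\tau^{-\lambda}w^\lambda e^{\pi i\tau'|w|^2}$. Moreover $v^{1/2}=(-i\tau)^{1/2}(i\bar\tau)^{1/2}(\operatorname{Im}\tau')^{1/2}$. So the transform of $Q\mapsto\phi_Q(\tau,z)$ is a constant times $\tau^{-\lambda-1/2}\phi_Q(\tau',z)$. Poisson summation on each coset of $\QQ^*$, followed by Lemma~\ref{lem:selfdual}, now gives
\[
\Theta(\tau,z)=C_1\,\tau^{-\lambda-1/2}\,\Theta(-1/\tau,z)
\]
for a constant $C_1$. By \eqref{eq:support} we also have $\Theta(\tau+1,z)=e(r/24)\Theta(\tau,z)$.

We do not need to compute $C_1$. The function $\Phi=\Theta/\eta^r$ satisfies $\Phi=\Phi|_{\lambda_0}T$ and $\Phi=C_2\,\Phi|_{\lambda_0}S$ for a constant $C_2$. Since $\lambda_0$ is an even integer and $S^2=(ST)^3=-I$, we get $\Phi=C_2^2\Phi=C_2^3\Phi$. Hence $C_2=1$ or $\Phi=0$. In both cases $\Phi$ is invariant under $\Gamma(1)$ in weight $\lambda_0$, which is the assertion.
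\end{proof}

\subsection{The Lift of a Poincar\'e Series}
For $\mathscr A\subset\QQ$, let $\Theta_{\mathscr A}$ be the part of $\Theta$ with $Q\in\mathscr A$. Put $\kappa=\Gamma(\lambda)(6t/\pi)^\lambda$.

\begin{lemma}\label{lem:gamma}
Let $G(\tau)=\sum\alpha(m)e(m\tau/24)$ be any series of the shape \eqref{eq:F} which converges on $\HH$, and put
\[
I(v,z)=v^{\lambda-3/2}\int_{-1/2}^{1/2}G(\tau)\overline{\Theta_{\mathscr A}(\tau,z)}\,du.
\]
Then
\[
\int_0^\infty I(v,z)\,dv=\sum_{\substack{Q\in\mathscr A\\ \disc Q>0}}\kappa\,\psi(Q)\,\alpha\left(\frac{\disc Q}t\right)Q(z)^{-\lambda}
\]
whenever the right side converges absolutely. Moreover, $\int_0^\infty|I(v,z)|\,dv$ is at most the sum of the absolute values of the terms on the right.
\end{lemma}

\begin{proof}
By \eqref{eq:support}, the integral over $u$ pairs $Q$ with the term $m=\disc Q/t$ of $G$. Since $\disc Q+M_z(Q)=2|Q(z)|^2/y^2$, the contribution of $Q$ to $I(v,z)$ is
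\[
\psi(Q)\,\alpha(m)\left(\frac{\overline{Q(z)}}{y^2}\right)^{\lambda}v^{\lambda-1}\exp\left(-\frac{\pi v|Q(z)|^2}{6ty^2}\right).
\]
This vanishes unless $m>0$. Its argument does not depend on $v$, and its integral over $v>0$ is $\kappa\,\psi(Q)\alpha(m)Q(z)^{-\lambda}$.
\end{proof}

\begin{proposition}\label{prop:liftP}
For positive $m\equiv r\pmod{24}$, the series $g_m$ converges absolutely and locally uniformly. It has an expansion $\sum_{k\geq1}c_ke(kz)$, and
\[
\langle P_m,\Theta(\cdot,z)\rangle=\kappa\,g_m(z).
\]
\end{proposition}

\begin{proof}
If $\disc Q>0$, then \eqref{eq:M} gives $|Q(z)|\gg\max(|a|,|b|,|c|)$, locally uniformly in $z$. There are $O(X^{3/2})$ forms of discriminant $tm$ with coefficients bounded by $X$. To see this, fix $b$ and apply the divisor bound to $4ac=b^2-tm$; the values of $b$ with $b^2=tm$ add only $O(X)$ forms. As $\lambda\geq2$, this proves the convergence.

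Thus $g_m$ is holomorphic, and it has period $1$ by Lemma~\ref{lem:AL}. Each polynomial $Q(z)$ in the sum is non-constant with real roots, so $|Q(x+iy)|$ increases to infinity with $y$. By dominated convergence $\int_0^1|g_m(x+iy)|\,dx\to0$, so only positive frequencies occur.

By Proposition~\ref{prop:modular} and the decay of $\Theta$, the function $v^{\lambda/2+1/4}|\Theta|$ is bounded in $\tau$. The last assertion therefore follows from \eqref{eq:unfold} and Lemma~\ref{lem:gamma}, with $G=e(m\tau/24)$ and $\mathscr A=\QQ$.
\end{proof}

\section{Fourier Coefficients of the Lift}\label{sec:fourier}

For $n\neq0$ let $\mathscr A_n=\{[0,tn,c]:c\in\Z\}$. By \eqref{eq:a0}, these sets contain every form with $a=0$ and $\psi\neq0$. Put
\[
\theta_n=\Theta_{\mathscr A_n},\qquad h_n(z)=\sum_{Q\in\mathscr A_n}\psi(Q)Q(z)^{-\lambda}.
\]
Replacing $Q$ by $-Q$ shows that $\theta_{-n}=\theta_n$ and $h_{-n}=h_n$. For $n\geq1$, split $c$ into classes modulo $t$ and use Lipschitz's formula
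\[
\sum_{j\in\Z}(z+j)^{-\lambda}=\frac{(-2\pi i)^\lambda}{\Gamma(\lambda)}\sum_{d\geq1}d^{\lambda-1}e(dz).
\]
Since $\chi$ is primitive, the result is
\begin{equation}\label{eq:h}
h_n(z)=\leg{12}{tn}\sum_{c\in\Z}\frac{\chi(c)}{(tnz+c)^{\lambda}}=\rho\leg{12}{n}H(nz).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Fix $k\geq1$, let $y\geq1$, and write
\[
\mathcal C_k(\Phi)=\int_0^1\Phi(x+iy)\,e(-kx)\,dx.
\]
Call a quantity \emph{negligible} if it is $O(e^{-\varepsilon y^2})$ for some $\varepsilon>0$. Here $\varepsilon$ and all implied constants may depend on $\lambda,t,m,k$, but not on $\tau$ or $z$.

Both $g_m$ and $\Sh_t(P_m)$ are power series in $e(z)$ without constant term. So $\mathcal C_k(g_m-2\rho\,\Sh_t(P_m))$ is a constant times $e^{-2\pi ky}$, and this constant is zero if the expression is negligible. It therefore suffices to prove that it is negligible. By Proposition~\ref{prop:liftP},
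\begin{equation}\label{eq:start}
\kappa\,\mathcal C_k(g_m)=\int_{\mathfrak F}P_m(\tau)\,\mathcal C_k(\overline\Theta)\,v^{\lambda-3/2}\,du\,dv.
\end{equation}

\emph{Step 1: the forms with $a\neq0$ may be discarded.}
On $\mathfrak F$ we have $v\geq1/2$, so \eqref{eq:bound} gives $\phi_Q\ll e^{-M_z(Q)/(12t)}$. Insert the last expression in \eqref{eq:M}. The sum over $c$ contributes a factor $O(y)$, and then the sum over $b$ contributes $O(1)$. Hence
\[
\sum_{Q\in\QQ,\ a\neq0}|\phi_Q(\tau,z)|\ll y\sum_{a\neq0}e^{-a^2y^2/(6t)},
\]
which is negligible. Since $P_m$ is a cusp form, these forms make a negligible contribution to \eqref{eq:start}. The rest of $\Theta$ is $2\sum_{n\geq1}\theta_n$.

\emph{Step 2: the domain $\mathfrak F$ may be replaced by the strip $\mathfrak S$.}
For $n\geq1$ the definition of $\theta_n$ reads
\[
\theta_n(\tau,z)=\leg{12}{tn}\frac{v^{(1-\lambda)/2}}{y^{\lambda}}\,e\left(\frac{tn^2\tau}{24}\right)\sum_{c\in\Z}\chi(c)\,R\left(\frac{\sqrt v}{y}(tnx+c)\right),
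\]
where $R(s)=(s+itn\sqrt v)^\lambda e^{-\pi s^2/(6t)}$. This has period $1/n$ in $x$, so $\mathcal C_k(\overline{\theta_n})=0$ unless $n\mid k$.

Let $n\mid k$ and $v\leq1$. In each of the $tn$ classes of $c$ modulo $tn$, the sum over $c$ and the integral over $0\leq x\leq1$ combine to an integral over $\R$. Therefore
\[
|\mathcal C_k(\overline{\theta_n})|\leq v^{-\lambda/2}y^{1-\lambda}\left|\int_\R R(s)e(\zeta s)\,ds\right|,\qquad \zeta=\frac{ky}{tn\sqrt v}\geq\frac y{t\sqrt v}.
\]
Now $R$ is a fixed Gaussian times a polynomial of degree $\lambda$ with bounded coefficients. So the integral is $\ll(1+\zeta)^\lambda e^{-6\pi t\zeta^2}\ll e^{-2\zeta^2}$. Since $2y^2/v\geq y^2+1/v$, we get
\[
\mathcal C_k(\overline{\theta_n})\ll v^{-\lambda/2}e^{-1/(t^2v)}\,e^{-y^2/t^2}\qquad(v\leq1).
\]
We also have $P_m\ll v^{-\lambda/2-1/4}$. Hence the integral of $P_m\,\mathcal C_k(\overline{\theta_n})\,v^{\lambda-3/2}$ over $\mathfrak S\setminus\mathfrak F$, where $v\leq1$, converges absolutely and is negligible. Together with Step 1 this gives
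\begin{equation}\label{eq:strip}
\kappa\,\mathcal C_k(g_m)=2\sum_{n\mid k}\int_{\mathfrak S}P_m(\tau)\,\mathcal C_k(\overline{\theta_n})\,v^{\lambda-3/2}\,du\,dv+O(e^{-\varepsilon y^2}).
\end{equation}

\emph{Step 3: the integral over the strip.}
Let $\alpha(\cdot)$ denote the coefficients of $P_m$, and apply Lemma~\ref{lem:gamma} with $G=P_m$ and $\mathscr A=\mathscr A_n$. The $n$th integral in \eqref{eq:strip} is $\int_0^\infty\mathcal C_k(I(v,\cdot))\,dv$. The sum $\sum_c|tnz+c|^{-\lambda}$ is bounded in $x$, so the last assertion of the lemma lets us exchange the integrals over $v$ and $x$. The $n$th integral is therefore $\kappa\,\alpha(tn^2)\,\mathcal C_k(h_n)$. By \eqref{eq:h} and \eqref{eq:Sh}, equation \eqref{eq:strip} becomes
\[
\mathcal C_k(g_m)=2\rho\,\mathcal C_k\bigl(\Sh_t(P_m)\bigr)+O(e^{-\varepsilon y^2}),
\]
as required.
\end{proof}

\section{Central Values}\label{sec:central}

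When $m=t$, the forms in \eqref{eq:g} have rational roots. Sorting them by their roots lets us unfold $g_t$.

\begin{proposition}\label{prop:central}
If $f\in S_{2\lambda}^{\mathrm{new}}(\Gamma_0(6),\delta_2(r),\delta_3(r))$ is a newform, then
\[
\langle g_t,f\rangle=\frac\rho3\,\frac{\Gamma(2\lambda-1)}{(4\pi)^{2\lambda-1}}\,L(f\otimes\chi,\lambda).
\]
\end{proposition}

\begin{proof}
The forms of discriminant $t^2$ with a root at $\infty$ make up $\mathscr A_1\cup\mathscr A_{-1}$, and they contribute $2h_1$ to $g_t$. For $\gamma\in\Gamma^+$ we have $Q(z)^{-\lambda}|_{2\lambda}\gamma=(Q\circ\gamma)(z)^{-\lambda}$. So by Lemma~\ref{lem:AL}, the forms with a root at $\gamma^{-1}\infty$ contribute $2\delta(\gamma)h_1|_{2\lambda}\gamma$. Every form of discriminant $t^2$ has exactly two roots in $\PP^1(\Q)$, and therefore
\[
g_t=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma^+}\delta(\gamma)\,h_1|_{2\lambda}\gamma.
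\]
We have $f|_{2\lambda}\gamma=\delta(\gamma)f$ for $\gamma\in\Gamma^+$. Also $[\Gamma^+:\Gamma_0(6)]=4$ and $[\Gamma(1):\Gamma_0(6)]=12$. Unfolding and using \eqref{eq:h}, we find
\begin{equation}\label{eq:RS}
\langle g_t,f\rangle=\frac13\int_0^\infty\!\!\int_0^1h_1(z)\overline{f(z)}\,y^{2\lambda-2}\,dx\,dy=\frac\rho3\int_0^\infty K(y)\,y^{2\lambda-2}\,dy,
\end{equation}
where $K(y)=\sum_{d\geq1}\chi(d)b(d)d^{\lambda-1}e^{-4\pi dy}$.

To justify the unfolding, it is enough to show that $\int_\HH|z+c/t|^{-\lambda}|f(z)|\,y^{2\lambda}\,d\mu$ is finite for each $c$ modulo $t$. Write $z+c/t=\sigma e^{i\vartheta}$ in polar coordinates. The function $y^\lambda|f|$ is bounded and decays exponentially at the cusps $\infty$ and $-c/t$, so
\[
y^\lambda|f(z)|\ll\min\bigl(y^{-1/2},(y/\sigma^2)^{-1/2}\bigr)=(\sin\vartheta)^{-1/2}\min(\sigma,\sigma^{-1})^{1/2}.
\]
The integral is thus bounded by a constant times
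\[
\int_0^\pi(\sin\vartheta)^{\lambda-5/2}\,d\vartheta\int_0^\infty\min(\sigma,\sigma^{-1})^{1/2}\,\frac{d\sigma}\sigma,
\]
which is finite because $\lambda\geq2$.

Finally, $K(y)$ is a constant times the $(\lambda-1)$st derivative of $y\mapsto(f\otimes\chi)(2iy)$. Since $f\otimes\chi$ is a cusp form, $K$ decays rapidly at $0$ and at $\infty$. The identity
\[
\int_0^\infty K(y)y^{s-1}\,dy=\Gamma(s)(4\pi)^{-s}L(f\otimes\chi,s-\lambda+1)
\]
holds termwise for large $\operatorname{Re}s$, and hence for all $s$ by analytic continuation. Taking $s=2\lambda-1$ evaluates \eqref{eq:RS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose Yang's orthogonal basis with $F_1=F$ and $f_1=f$, and let $a_j(m)$ be the coefficients of $F_j$. Expand $P_m$ in this basis using \eqref{eq:petersson}. Theorem~\ref{thm:lift} and Lemma~\ref{lem:eigen} then give
\begin{equation}\label{eq:spectral}
g_m=2\rho\,\Gamma(\lambda-\tfrac12)\left(\frac6{\pi m}\right)^{\lambda-1/2}\sum_{j=1}^J\frac{\overline{a_j(m)}\,a_j(t)}{\langle F_j,F_j\rangle}\,f_j.
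\end{equation}
Take $m=t$ and pair with $f$. By Proposition~\ref{prop:central}, after cancelling $\rho$,
\[
2\,\Gamma(\lambda-\tfrac12)\left(\frac6{\pi t}\right)^{\lambda-1/2}\frac{|a(t)|^2}{\langle F,F\rangle}\,\langle f,f\rangle=\frac{\Gamma(2\lambda-1)}{3\,(4\pi)^{2\lambda-1}}\,L(f\otimes\chi,\lambda).
\]
The duplication formula $\Gamma(2\lambda-1)=2^{2\lambda-2}\pi^{-1/2}\Gamma(\lambda-\frac12)\Gamma(\lambda)$ turns this into
\[
\frac{|a(t)|^2}{\langle F,F\rangle}=\frac{\Gamma(\lambda)\,t^{\lambda-1/2}}{\sqrt6\,(24\pi)^\lambda}\,\frac{L(f\otimes\chi,\lambda)}{\langle f,f\rangle}.\qedhere
\]
\end{proof}

\begin{remark}
Equation \eqref{eq:spectral} also recovers the holomorphic kernel of \cite[Thm.~1.2]{WilA}. Conjugating the coefficients of $F_j$ gives another form corresponding to $f_j$, so we may scale the $F_j$ to have real coefficients. Summing \eqref{eq:spectral} over $m$ then gives
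\[
\frac{(\pi/6)^{\lambda-1/2}}{2\rho\,\Gamma(\lambda-\frac12)}\sum_{\substack{m\geq1\\ m\equiv r\ (24)}}m^{\lambda-1/2}g_m(z)\,e\left(\frac{m\tau}{24}\right)=\sum_{j=1}^J\frac{\Sh_t(F_j)(z)\,F_j(\tau)}{\langle F_j,F_j\rangle},
\]
and the right side is the kernel function of $\Sh_t$.
\end{remark}

\end{document}
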